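\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
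\numberwithin{equation}{subsection}

\begin{document}
\title[Invariant forms and characters modulo 2]{Invariant forms and characters modulo 2 for reductive groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use invariant bilinear forms to prove parity laws for the irreducible and tilting modules of a split reductive group in characteristic 2, with no restriction on the rank or the highest weight. The multiplicity of $L(\nu)$ in $L(\la)\ot L(\mu)$, or in $T(\la+\mu)$, is even unless $\la+\mu-\nu$ lies in an explicit sublattice of positive corank in the root lattice. Modulo 2, every irreducible or indecomposable tilting character of $\Sp_{2n}$ is obtained from the corresponding character of $\GL_n$ by the substitution $x_i\mapsto x_i+x_i^{-1}$. This gives the parity of all decomposition numbers of $\Sp_{2n}$ in terms of type $A$. We also prove a periodicity theorem for the existence of invariant quadratic forms.
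\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} Let $G$ be a split reductive group over a field of characteristic 2. The characters of the irreducible modules $L(\la)$ and of the tilting modules $T(\la)$ can in principle be computed from 2-Kazhdan--Lusztig polynomials \cite{RW}, \cite{So}, but few of their properties are known for all $\la$. One such property comes from bilinear forms. By Fong's lemma \cite{Fo}, a nontrivial self-dual irreducible module has a nondegenerate invariant alternating form, so its dimension is even.

Garibaldi and Nakano \cite{GN} studied invariant forms on irreducible, Weyl, induced and tilting modules, and determined which Weyl modules have an invariant quadratic form. They left open the same question for $L(\la)$. Korhonen \cite{Ko} answered it for the fundamental weights of classical groups, for the weights $\omega_r+\omega_s$ in type $A$, and in types $G_2$ and $F_4$.

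\subsection{} We show that the invariant form constrains the whole character modulo 2. Let $\Sigma$ be the lattice spanned by the sums $\alpha+\beta$, where $\alpha$ and $\beta$ are simple roots joined by a single or a triple bond. Theorem \ref{main} says that
\begin{align*}
[L(\la)\ot L(\mu):L(\nu)]&\ \text{ is even unless }\ \la+\mu-\nu\in\Sigma,\\
[T(\la):L(\nu)]&\ \text{ is even unless }\ \la-\nu\in\Sigma.
\end{align*}
So the representation ring modulo 2 has a grading in which all irreducible and all indecomposable tilting modules are homogeneous. The grading group is infinite even for $G=E_8$, where there is no center to provide one.

For symplectic groups the grading leads to a character formula. By Theorem \ref{spgl}, for every $n$ and every dominant $\la$,
\[
\ch L_{\Sp_{2n}}(\la)(x_1,\dots,x_n)\equiv \ch L_{\GL_n}(\la)(x_1+x_1^{-1},\dots,x_n+x_n^{-1}) \pmod 2,
\]
and the same congruence holds with $T$ in place of $L$. Hence the decomposition matrix of $\Sp_{2n}$ is congruent to the product of a matrix of binomial determinants and the decomposition matrix of $\GL_n$ (Corollary \ref{decomp}). For fundamental weights this gives back the rule of Premet--Suprunenko \cite{PS} and Adamovich, see \cite[\S3.1]{Ko}. We know of no earlier relation of this kind for arbitrary weights.

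\subsection{} In Section \ref{quad.sec} we apply the same method to quadratic forms. Proposition \ref{crit} is a necessary and sufficient condition for $L(\la)$ to have one, in terms of its character modulo 2. Theorem \ref{period} shows that, for a fixed partition $\la$, the answer for $\Sp_{2n}$ with $n\ge|\la|$ is periodic in $n$. The period is less than $|\la|$ unless $|\la|$ is a power of 2. We do not obtain a list of the weights for which $L(\la)$ has no invariant quadratic form, and that problem remains open.

\subsection{} Our tool is the linear functional $v\mapsto\sqrt{b(tv,v)}$ attached to an invariant symmetric form $b$ and an element $t$ with $t^2=1$. The case $t=1$ is Fong's argument. For finite groups, Murray \cite{Mu} and Gow--Murray \cite{GM} used the nonvanishing of $b(tv,v)$, and character values on products of two involutions, to detect quadratic projective modules. We also use the fact, due to Costantini \cite{Co}, that classes of involutions in characteristic 2 are spherical; we reprove the case that we need. The new point is that, for a suitable $t$, the functional is an eigenvector for a cocharacter of $G$.

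\section{Background}

\subsection{Notation} Multiplicities and the existence of invariant forms are unaffected by field extensions. So we let $k$ be algebraically closed of characteristic 2 and $G$ a connected reductive group over $k$. Modules are rational and finite-dimensional. Our general reference is \cite{Ja}.
\begin{itemize}
\item $T$, $B$: a maximal torus and the Borel subgroup of the negative roots.
\item $\Phi$, $\Pi$, $Q$: the roots, the simple roots (Bourbaki numbering) and the root lattice.
\item $W$, $w_0$: the Weyl group and its longest element.
\item $U_\alpha=\{x_\alpha(c)\mid c\in k\}$: the root subgroups, with a Chevalley parametrization.
\item $\omega_i$: the fundamental weights.
\item $L(\la)$, $V(\la)$, $H^0(\la)$, $T(\la)$: the irreducible, Weyl, induced and indecomposable tilting modules of highest weight $\la$.
\item $\Sigma$: the subgroup of $Q$ generated by the $\alpha+\beta$ with $\alpha,\beta\in\Pi$ and $\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle\in\{1,3\}$.
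\end{itemize}
For $G$ simple, $Q/\Sigma$ is free, of rank 2 in types $B$, $C$, $F$ and of rank 1 otherwise. In the simply laced case, $\Sigma$ is the kernel of the map $Q\to\Z$ that takes the values $\pm1$ on $\Pi$, with opposite signs on adjacent roots.

We call a dominant weight $\la$ \emph{self-dual} if $\la=-w_0\la$. In that case $V(\la)$ has a nonzero invariant bilinear form, unique up to a scalar. It is symmetric, it is pulled back from $L(\la)$, and it is alternating if $\la\ne0$ \cite[\S4]{GN}. We write $v^+$ and $v^-$ for highest and lowest weight vectors.

\subsection{Truncation}\label{trunc} Let $J\subseteq\Pi$, with Levi subgroup $G_J$. On modules whose weights are all $\le\la$, the functor $M\mapsto\bigoplus_{\mu\in\la-\N J}M_\mu$ is exact. It sends $L(\nu)$ to $L_{G_J}(\nu)$ if $\nu\in\la-\N J$, and to $0$ otherwise \cite[II.2.11]{Ja}. It sends $T(\la)$ to $T_{G_J}(\la)$ \cite[1.5]{Do}. It follows that $[T(\la):L(\nu)]$ can be computed in $G_J$ when $\la-\nu\in\Z J$, and so can $[L(\la)\ot L(\mu):L(\nu)]$ when $\la+\mu-\nu\in\Z J$.

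\subsection{Special isogenies}\label{isog} There are bijective isogenies $\sigma\colon\Sp_{2n}\to\Spin_{2n+1}$ and $\sigma\colon F_4\to F_4$ \cite[\S10]{St}. The pullback of $L(\la)$ is $L(\sigma^*\la)$. In the first case $\sigma^*\alpha_i$ is a positive multiple of $\alpha_i$ for each $i$. In the second, $(\sigma^*)^2=2$.

\section{Bilinear Forms and Involutions}

\subsection{Characteristic functionals} Let $b$ be an invariant symmetric bilinear form on a module $M$, possibly degenerate, and let $t\in G$ satisfy $t^2=1$. The form $b(tv,w)$ is symmetric, so $v\mapsto b(tv,v)$ is additive. Hence there is a unique $\xi_t=\xi_t(b)\in M^*$ with
\[
b(tv,v)=\xi_t(v)^2\qquad\text{for all }v\in M.
\]
We call it the \emph{characteristic functional}. It is compatible with pullback along $G$-maps, and
\[
g\xi_t=\xi_{gtg^{-1}},\quad \xi_t(b+c^2b')=\xi_t(b)+c\,\xi_t(b'),\quad \xi_t(b\ot b')=\xi_t(b)\ot\xi_t(b').
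\]
The last identity holds because both sides are linear and agree on pure tensors. Note that $\xi_1$ is fixed by $G$.

\begin{lemma}\label{trace}
Suppose $b$ is nondegenerate, and let $b^*$ be the dual form on $M^*$. If $s^2=t^2=1$, then $\tr(st\mid M)=b^*(\xi_s,\xi_t)^2$.
\end{lemma}

\begin{proof}
Let $(v_i)$ and $(v^i)$ be dual bases of $M$. Then
\[
\tr(st)=\sum_{i,j}b(sv_i,v_j)\,b(tv^j,v^i).
\]
For $i\ne j$ the terms $(i,j)$ and $(j,i)$ cancel. What remains is the square of $\sum_i\xi_s(v_i)\xi_t(v^i)$.
\end{proof}

\subsection{Large involutions} An involution $t$ is \emph{large} if it is conjugate to an element of $Bw_0B$. We write $C_t$ for the identity component of its reduced centralizer.

\begin{lemma}\label{large}
Let $t$ be a large involution.
\begin{enumerate}
\item Every large involution is conjugate to $t$.
\item\label{large.one} For every dominant $\la$, the $C_t$-fixed subspace of $V(\la)^*$ has dimension at most $1$.
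\item\label{large.nz} For self-dual $\la$, the functional $\xi_t$ is nonzero on $V(\la)$ and on $L(\la)$. If $t\in Bw_0B$, then $\xi_t(v^-)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An involution in $Bw_0B$ is $B$-conjugate to $nu$, where $n\in N_G(T)$ represents $w_0$ and $u\in B$ is unipotent. The three factors in $(nun^{-1})\,n^2\,u=1$ lie in the opposite unipotent radical, in $T$, and in the unipotent radical of $B$. Hence $u=1$ and $n^2=1$. Suppose $hn$ is also an involution, with $h\in T$. Then $w_0$ inverts $h$, so it inverts the unique square root $g$ of $h$ in $T$, and $hn=gng^{-1}$. Thus the involutions in $Bw_0B$ form one $B$-class, which proves (a).

Now we may assume $t\in Bw_0B$. The open set $\{g\mid g^{-1}tg\in Bw_0B\}$ equals $C_G(t)B$, so $C_tB$ is dense in $G$. A $C_t$-fixed functional that kills $v^-$ therefore kills $Gv^-$, which spans $V(\la)$. This gives (b). Finally, $b(tv^-,v^-)$ is a nonzero multiple of $b(v^+,v^-)$.
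\end{proof}

\subsection{Admissible pairs} Given a cocharacter $\tau$, each $\xi\in M^*$ is a sum of components $\xi^{(j)}$ with $\tau(s)\xi^{(j)}=s^j\xi^{(j)}$. We say that $\xi$ is \emph{homogeneous of degree $j$} if $\xi=\xi^{(j)}$.

\begin{defn}
A large involution $t$ and a cocharacter $\tau$ form an \emph{admissible pair} if, for every invariant symmetric form on every module, all the components $\xi_t^{(j)}$ are fixed by $C_t$ and $\xi_t^{(0)}$ is fixed by $G$.
\end{defn}

For a set $\Gamma$ of strongly orthogonal roots, the corresponding rank one subgroups commute. We put
\[
t_\Gamma=\prod_{\gamma\in\Gamma}x_\gamma(1),\qquad \tau_\Gamma=\sum_{\gamma\in\Gamma}\gamma^\vee .
\]

\begin{prop}\label{height}
If $t_\Gamma$ is large and $\langle\alpha,\tau_\Gamma\rangle\le3$ for all $\alpha\in\Phi$, then $(t_\Gamma,\tau_\Gamma)$ is admissible.
\end{prop}

\begin{proof}
Write $t=t_\Gamma$ and $\tau=\tau_\Gamma$. Let $P$ be the parabolic subgroup generated by $T$ and the $U_\beta$ with $\langle\beta,\tau\rangle\ge0$. Let $A$ be its normal subgroup generated by the $U_\alpha$ with $\langle\alpha,\tau\rangle\ge2$. By hypothesis $A$ is commutative, and the root coordinates make it a vector space. For $\alpha$ and $\beta$ as above, $i\beta+j\alpha$ is not a root if $i\ge0$ and $j\ge2$. The commutator formula therefore shows that $P$ acts linearly on $A$. We have $t\in A$, and $\tau(s)t\tau(s)^{-1}$ is the scalar multiple $s^2\cdot t$.

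Let $b$ be an invariant symmetric form on $M$. Define $\phi\colon A\to S^2(M^*)$ by $\phi(a)(v)=b(av,v)$. This is a $P$-equivariant polynomial map. As the action on $A$ is linear, its homogeneous components $\phi_j$ are also $P$-equivariant. From
\[
\sum_j s^{2j}\bigl(\xi_t^{(j)}\bigr)^2=(\tau(s)\xi_t)^2=\phi(s^2\cdot t)=\sum_j s^{2j}\phi_j(t)
\]
we get $(\xi_t^{(j)})^2=\phi_j(t)$. In particular $\xi_t^{(0)}=\xi_1$ is fixed by $G$.

The set $Y=\{gP\mid g^{-1}tg\in A\}$ is closed in $G/P$, and $gP\mapsto g\,\phi_j(g^{-1}tg)$ is a well-defined morphism from $Y$ to a vector space. Since $Y$ is projective, this morphism is constant on the connected subset $C_tP/P$. So $C_t$ fixes $\phi_j(t)$, and hence $\xi_t^{(j)}$.
\end{proof}

\subsection{Existence} The element $x_{-\gamma}(1)x_\gamma(1)x_{-\gamma}(1)$ represents the reflection $s_\gamma$. So if $\Gamma$ consists of positive roots and $\prod_{\gamma\in\Gamma}s_\gamma=w_0$, then $t_\Gamma\in Bw_0B$.

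\begin{example}\label{classical}
For $\Sp_{2n}$ take $\Gamma=\{2\epsilon_i\}$, and for $\GL_r$ take $\Gamma=\{\epsilon_i-\epsilon_{r+1-i}\mid i\le r/2\}$. Then $t_\Gamma\in Bw_0B$ and $\langle\alpha,\tau_\Gamma\rangle\le2$ for all $\alpha$, so the pair is admissible.
\end{example}

\begin{prop}\label{exist}
Every simple, simply connected group has an admissible pair.
\end{prop}

\begin{proof}
The image of an admissible pair under one of the isogenies in \ref{isog} is admissible. This deals with type $B$.

Suppose next that $G$ is not of type $B$ or $G_2$. Then $w_0$ is a product of reflections in mutually orthogonal long roots. Choose a set $\Gamma$ of mutually orthogonal long roots, as small as possible, such that $t_\Gamma$ is large. We check the bound in Proposition \ref{height}. For a root $\alpha\notin\pm\Gamma$, each $\langle\alpha,\gamma^\vee\rangle$ is $0$ or $\pm1$, and by Bessel's inequality at most four of them are nonzero. So if $\langle\alpha,\tau_\Gamma\rangle\ge4$, then $\alpha$ is long and $2\alpha=\gamma_1+\gamma_2+\gamma_3+\theta$ with $\gamma_1,\gamma_2,\gamma_3,\theta\in\Gamma$. Put $\beta=\theta-\alpha$. The roots $\gamma_1,\gamma_2,\gamma_3,\beta$ form a base of a subsystem of type $D_4$ with highest root $\theta$.

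Let $t_1=x_{\gamma_1}(1)x_{\gamma_2}(1)x_{\gamma_3}(1)$, $u=x_\beta(1)$ and $u'=t_1ut_1$. Consider the group generated by the root subgroups of the subsystem whose roots have positive coefficient on $\beta$. It contains $u'$, the subgroup $U_\theta$ is central in it, and $U_\beta$ commutes with all its root subgroups except $U_{\theta-\beta}$. By the commutator formula, the $(\theta-\beta)$-coordinate of $u'$ is $1$. Hence $g=u'u$ satisfies
\[
g^2=[u',u]=x_\theta(1).
\]
Since $t_1$ inverts $g$, we obtain $g^{-1}t_1g=t_1x_\theta(1)$. Also $g$ commutes with the other factors of $t_\Gamma$. So $t_\Gamma$ is conjugate to $t_{\Gamma\setminus\{\theta\}}$, contrary to the choice of $\Gamma$.

In type $G_2$, let $t_1=x_{\alpha_1}(1)$, $\beta=\alpha_2$ and $\theta=3\alpha_1+2\alpha_2$. The same calculation shows that $t_1$ is conjugate to the large involution $t_1x_\theta(1)$. So Proposition \ref{height} applies to $\Gamma=\{\alpha_1\}$.
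\end{proof}

\section{Bilinear Forms on Irreducible Modules}

\subsection{The degree of a self-dual weight} Fix an admissible pair $(t,\tau)$. For self-dual $\la$, the components of $\xi_t$ on $L(\la)$ are fixed by $C_t$. By Lemma \ref{large}, exactly one of them is nonzero. Thus $\xi_t$ is homogeneous, and we write $\delta(\la)$ for its degree. If $\la\ne0$, then $L(\la)^*$ has no nonzero $G$-fixed vector, so $\delta(\la)\ne0$. In Example \ref{classical} we have $\xi_t(v^-)\ne0$, and therefore $\delta(\la)=\langle\la,\tau\rangle$.

\begin{lemma}\label{descent}
Suppose $M$ has a nondegenerate invariant symmetric form for which $\xi_t$ is homogeneous of degree $j$. If $\nu$ is self-dual and $[M:L(\nu)]$ is odd, then $\delta(\nu)=j$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal totally isotropic submodule. Every simple submodule of $S^\perp/S$ is nondegenerate, so $S^\perp/S$ is an orthogonal sum of simple modules. As $M/S^\perp\cong S^*$, we have
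\[
[M:L(\nu)]=[S^\perp/S:L(\nu)]+2[S:L(\nu)].
\]
So $L(\nu)$ is one of the summands. The functional $\xi_t$ vanishes on $S$. On this summand it induces the characteristic functional of $L(\nu)$, which is nonzero and is now seen to have degree $j$.
\end{proof}

\begin{prop}\label{tensor}
Let $\la,\mu,\nu$ be self-dual. If $[L(\la)\ot L(\mu):L(\nu)]$ is odd, then $\delta(\nu)=\delta(\la)+\delta(\mu)$. In particular, $\delta(\la+\mu)=\delta(\la)+\delta(\mu)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{descent} to the tensor product of the two forms.
\end{proof}

\subsection{Weight multiplicities} The contravariant form gives a companion result, which needs neither involutions nor self-duality.

\begin{theorem}\label{weights}
For every dominant $\la$, the dimension of $L(\la)_\mu$ is even unless $\mu\in W\la+2Q$.
\end{theorem}

\begin{proof}
The contravariant form $(\ ,\ )$ on $L(\la)$ is symmetric, and nondegenerate on each weight space \cite[II.8.17]{Ja}. Call $\mu$ \emph{odd} if this form is not alternating on $L(\la)_\mu$. It suffices to show, by downward induction, that odd weights lie in $W\la+2Q$.

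Let $\mu\ne\la$ be odd. The weight space is spanned by vectors $f_\alpha^{(r)}v$ with $\alpha\in\Pi$, $r\ge1$ and $v\in L(\la)_{\mu+r\alpha}$. Since $w\mapsto(w,w)$ is additive, one of them is not isotropic. With $m=\langle\mu+r\alpha,\alpha^\vee\rangle$, the commutation rule for divided powers gives
\[
0\ne\bigl(f_\alpha^{(r)}v,f_\alpha^{(r)}v\bigr)=\sum_{j=0}^r\binom{m}{r-j}\bigl(e_\alpha^{(j)}v,e_\alpha^{(j)}v\bigr).
\]
So for some $j$ the integer $\binom m{r-j}$ is odd and the weight $\mu'=\mu+(r+j)\alpha$ is odd. By induction $\mu'\in W\la+2Q$. If $r+j$ is even, then $\mu\equiv\mu'\bmod 2Q$. Otherwise $r-j$ is odd, which forces $m$ to be odd, and then $\mu\equiv s_\alpha\mu'\bmod 2Q$.
\end{proof}

\section{Bilinear Forms on Tilting Modules}

\subsection{} In this section $w_0=-1$ and $(t,\tau)$ is admissible. An invariant bilinear form on $T(\la)$ is nondegenerate if and only if it is nonzero on the submodule $V(\la)$. Indeed, such a form is a map $T(\la)\to T(\la)^*\cong T(\la)$, the endomorphism ring is local, and the $\la$-weight space is one-dimensional. The forms $\beta_{ij}$ in the next proof are a version of the cellular basis of \cite{AST}.

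\begin{lemma}\label{tilt.lem}
The module $T(\la)$ has a nondegenerate invariant symmetric form $b_\la$. Every $C_t$-fixed functional on $T(\la)$ equals $\xi_t(b)$ for some invariant symmetric form $b$.
\end{lemma}

\begin{proof}
We use induction on $\la$. Take a filtration $0=M_0\subset\dots\subset M_r=T(\la)$ with $M_i/M_{i-1}\cong V(\mu_i)$, where $\mu_1=\la$ and $\mu_i<\la$ for $i>1$. Since $\Ext^1_G(T(\la)/M_i,T(\mu_i))=0$, there is a map $f_i\colon T(\la)\to T(\mu_i)$ that kills $M_{i-1}$ and embeds $M_i/M_{i-1}$. Let $\beta_{11}$ be any nondegenerate invariant bilinear form on $T(\la)$. For $i,j>1$ with $\mu_i=\mu_j$, put
\[
\beta_{ij}(v,w)=b_{\mu_i}(f_iv,f_jw).
\]
The form $\beta_{ij}$ is nonzero on $M_i\times M_j$, and it vanishes on $M_a\times M_c$ if $a<i$ or $c<j$. So these forms are linearly independent, and by the dimension formula of \cite[\S6]{GN} they are a basis of the invariant bilinear forms. By Lemma \ref{large}\eqref{large.nz}, for $i>1$ the functional $\eta_i=\xi_t(\beta_{ii})$ kills $M_{i-1}$ but not $M_i$. So the $\eta_i$ are linearly independent as well.

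The symmetric form $\beta_{11}(v,w)+\beta_{11}(w,v)$ vanishes on $M_1\times M_1$. Hence it equals $\sum_{i,j>1}c_{ij}\beta_{ij}$ with $c_{ij}=c_{ji}$. Its characteristic functional is zero, because $\beta_{11}(tv,v)=\beta_{11}(v,tv)$. That functional is also $\sum_i\sqrt{c_{ii}}\,\eta_i$, so every $c_{ii}$ is zero. Therefore
\[
b_\la=\beta_{11}+\sum_{1<i<j}c_{ij}\beta_{ij}
\]
is symmetric. It is nonzero on $V(\la)$, hence nondegenerate.

Put $\eta_1=\xi_t(b_\la)$. By Lemma \ref{large}\eqref{large.one}, the $C_t$-fixed subspace of $T(\la)^*$ has dimension at most $r$. So $\eta_1,\dots,\eta_r$ is a basis of it, and the second claim follows.
\end{proof}

\begin{prop}\label{tilt}
If $[T(\la):L(\nu)]$ is odd, then $\delta(\nu)=\delta(\la)$.
\end{prop}

\begin{proof}
The restriction of $\xi_t(b_\la)$ to $V(\la)$ is nonzero and homogeneous of degree $\delta(\la)$. So the component of $\xi_t(b_\la)$ in that degree is nonzero on $V(\la)$. This component is fixed by $C_t$, hence equals $\xi_t(b)$ for some invariant symmetric form $b$. Then $b$ is nonzero on $V(\la)$, so it is nondegenerate, and Lemma \ref{descent} applies.
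\end{proof}

\section{Which multiplicities can be odd?}

\subsection{} We now drop all assumptions of self-duality.

\begin{theorem}\label{main}
Let $G$ be a reductive group in characteristic $2$, and let $\la,\mu,\nu$ be dominant weights.
\begin{enumerate}
\item\label{main.L} $[L(\la)\ot L(\mu):L(\nu)]$ is even unless $\la+\mu-\nu\in\Sigma$.
\item\label{main.T} $[T(\la):L(\nu)]$ is even unless $\la-\nu\in\Sigma$.
\end{enumerate}
If $G$ is semisimple and simply connected, then \eqref{main.L} fails for every proper subgroup of $\Sigma$.
\end{theorem}

\begin{proof}
After a central isogeny, $G$ is a product of a torus and of simple, simply connected groups, and each multiplicity is the product of those for the factors. So assume that $G$ is simple and simply connected.

We first show that each generator of $\Sigma$ occurs as $\la+\mu-\nu$ for a multiplicity equal to 1. If $\alpha_i$ and $\alpha_j$ are joined by a single bond, then
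\[
[L(\omega_i)\ot L(\omega_j):L(\omega_i+\omega_j-\alpha_i-\alpha_j)]=1.
\]
This follows by truncation to $\SL_3$, where the tensor product is the sum of $k$ and the Steinberg module. In type $G_2$, write $\chi(\la)=\ch V(\la)$. The modules $V(\omega_2)$ and $V(\omega_1+\omega_2)$ are irreducible, and $\ch L(\omega_1)=\chi(\omega_1)-1$. So $L(\omega_1)\ot L(\omega_2)$ has character
\[
\chi(\omega_1+\omega_2)+\chi(2\omega_1)-\chi(\omega_2)+\chi(\omega_1).
\]
It contains $L(2\omega_1)$ once, and $\omega_2-\omega_1=\alpha_1+\alpha_2$. This proves the last sentence of the theorem.

Now suppose that a multiplicity in \eqref{main.L} or \eqref{main.T} is odd, and let $\gamma\in Q$ be $\la+\mu-\nu$ or $\la-\nu$ respectively. Assume for the moment that $w_0=-1$. For any admissible pair, $\delta$ extends to a nonzero homomorphism from the weight lattice to $\Z$. It kills $\gamma$ by Propositions \ref{tensor} and \ref{tilt}, and it kills $\Sigma$ by the previous paragraph. We go through the types.

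\emph{Types $D_n$ with $n$ even, $E_7$, $E_8$, $G_2$.} Here $Q/\Sigma\cong\Z$, so $\Sigma=Q\cap\ker\delta$ and $\gamma\in\Sigma$.

\emph{Type $F_4$.} The image of an admissible pair under $\sigma$ has degree function $\delta\circ\sigma^*$. This is not a multiple of $\delta$, because $\sigma^*$ has no rational eigenvalue. As $Q/\Sigma\cong\Z^2$, the common kernel of the two functions on $Q$ is $\Sigma$.

\emph{Types $A_n$, $D_n$ with $n$ odd, $E_6$.} The Dynkin diagram is a connected subdiagram of one of type $D_{2m}$ or $E_8$. Extend $\la$ and $\mu$ to dominant weights of the larger group. By \ref{trunc} the multiplicity is unchanged, so $\gamma$ lies in the lattice $\Sigma$ of the larger group. Thus the alternating sum of its coefficients is zero, and $\gamma\in\Sigma$.

\emph{Types $B_n$, $C_n$.} Use the pair of Example \ref{classical}, or its image under $\sigma$. Then $Q\cap\ker\delta=\Z J$ for $J=\{\alpha_1,\dots,\alpha_{n-1}\}$. So $\gamma\in\Z J$, and \ref{trunc} reduces the claim to type $A_{n-1}$.
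\end{proof}

\begin{cor}
The ring $R(G)\ot\FF_2$, where $R(G)$ is the representation ring, is graded by $X(T)/\Sigma$. Both $L(\la)$ and $T(\la)$ are homogeneous of degree $\la$. In particular, $T(\nu)$ occurs an even number of times as a summand of $T(\la)\ot T(\mu)$ unless $\la+\mu-\nu\in\Sigma$. \qed
\end{cor}

\subsection{Examples}

\begin{example}
For $E_8$, the degree of $\sum a_i\omega_i$ in $X(T)/\Sigma\cong\Z$ is
\[
2a_1+4a_2+5a_3+7a_4+6a_5+4a_6+3a_7+a_8 .
\]
So the only composition factors of $L(\omega_1)\ot L(\omega_8)$ that can have odd multiplicity are $L(\omega_1+\omega_8)$ and $L(\omega_7)$.
\end{example}

\begin{example}
For polynomial representations of $\GL_n$, the degree of a partition $\la$ records $|\la|$ and $\la_1-\la_2+\la_3-\cdots$, which is the number of columns of odd length. Theorem \ref{weights} concerns the rows: $\dim L(\la)_\mu$ is even unless $\la$ and $\mu$ have the same number of odd parts.
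\end{example}

\section{Characters of symplectic groups modulo 2}

\subsection{} A partition $\la$ with at most $n$ parts is a dominant weight both of $\Sp_{2n}$ and of its Levi subgroup $\GL_n$. We write characters as Laurent polynomials in $x=(x_1,\dots,x_n)$, and we put $y_i=x_i+x_i^{-1}$.

\begin{theorem}\label{spgl}
For every such $\la$, the following congruences hold modulo $2$.
\begin{enumerate}
\item\label{spgl.L} $\ch L_{\Sp_{2n}}(\la)(x)\equiv\ch L_{\GL_n}(\la)(y)$.
\item\label{spgl.T} $\ch T_{\Sp_{2n}}(\la)(x)\equiv\ch T_{\GL_n}(\la)(y)$.
\item\label{spgl.A} Let $r=2n$ or $2n+1$, and let $\tilde\la=\sum_i\la_i(\epsilon_i-\epsilon_{r+1-i})$. The character of $L_{\GL_r}(\tilde\la)$ at $\diag(x_1,\dots,x_n,(1),x_n^{-1},\dots,x_1^{-1})$ is congruent to $\ch L_{\GL_n}(\la)(y)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{spgl.L} By $W$-invariance, the left side modulo 2 equals $F(y)$ for a polynomial $F$ over $\FF_2$. We claim that $F$ is homogeneous of degree $|\la|$. Let $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ and $(t,\tau)$ be as in Example \ref{classical}, so that $\delta(\la)=|\la|$. For $a\in(k^\times)^n$ put
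\[
t(a)=\prod_i x_{\gamma_i}(a_i),\qquad t^-=\prod_i x_{-\gamma_i}(1).
\]
The element $x_{\gamma_i}(a_i)x_{-\gamma_i}(1)$ of $\SL_2$ has trace $a_i$. So the semisimple part of $t(a)t^-$ is conjugate to an element of $T$ with $y=a$. By Lemma \ref{trace},
\[
F(a)=\tr\bigl(t(a)t^-\mid L(\la)\bigr)=b^*(\xi_{t(a)},\xi_{t^-})^2 .
\]
Since $t(a)$ is $T$-conjugate to $t$, the functional $\xi_{t(a)}$ is homogeneous of degree $|\la|$. Hence $\xi_{t(s^2a)}=\tau(s)\xi_{t(a)}=s^{|\la|}\xi_{t(a)}$, and $F(s^2a)=s^{2|\la|}F(a)$. This proves the claim.

It follows that the part of $F(y)$ of total degree $|\la|$ in $x$ is $F(x)$. By \ref{trunc}, the part of $\ch L_{\Sp_{2n}}(\la)$ of that degree is $\ch L_{\GL_n}(\la)$. So $F\equiv\ch L_{\GL_n}(\la)$.

\eqref{spgl.T} By Proposition \ref{tilt} and \eqref{spgl.L}, the left side modulo 2 is a homogeneous polynomial of degree $|\la|$ in $y$. Truncation identifies it as before.

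\eqref{spgl.A} Repeat the proof of \eqref{spgl.L} with the set $\Gamma$ for $\GL_r$. Now $F$ is homogeneous of degree $2|\la|$. The top weight space of $\tau$ is the $(\GL_n\times\GL_n)$-module $L(\la)\boxtimes L(\la)^*$, whose character at $(x,x^{-1})$ is $\ch L_{\GL_n}(\la)(x)^2$.
\end{proof}

By \ref{isog}, part \eqref{spgl.L} also gives all irreducible characters of $\Spin_{2n+1}$ modulo 2.

\subsection{Decomposition numbers} For $l,m\ge0$, let $c(l,m)=\binom{(l+m)/2}{m}$ if $l\equiv m\bmod 2$, and $c(l,m)=0$ otherwise. For partitions with at most $n$ parts, put
\[
a_{\la\nu}=\det\bigl(c(\la_i+n-i,\ \nu_j+n-j)\bigr)_{1\le i,j\le n}.
\]

\begin{cor}\label{decomp}
For all $\la$ and $\mu$,
\[
[V_{\Sp_{2n}}(\la):L_{\Sp_{2n}}(\mu)]\equiv\sum_{\nu}a_{\la\nu}\,[V_{\GL_n}(\nu):L_{\GL_n}(\mu)]\pmod 2 .
\]
Moreover, $[L(\la)\ot L(\mu):L(\nu)]$ has the same parity for $\Sp_{2n}$ as for $\GL_n$.
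\end{cor}

\begin{proof}
Let
\[
p_l(y_j)=\frac{x_j^{l+1}-x_j^{-l-1}}{x_j-x_j^{-1}}=\sum_m\pm\,c(l,m)\,y_j^m .
\]
Weyl's formula says that $\ch V_{\Sp_{2n}}(\la)$ is $\det(p_{\la_i+n-i}(y_j))$ divided by the Vandermonde determinant in $y$. By Cauchy--Binet it is congruent to $\sum_\nu a_{\la\nu}s_\nu(y)$, where $s_\nu=\ch V_{\GL_n}(\nu)$. Both claims now follow from Theorem \ref{spgl}\eqref{spgl.L}, since irreducible characters remain linearly independent modulo 2.
\end{proof}

\begin{example}
Theorem \ref{spgl} gives $\ch L(\omega_j)\equiv e_j(y)$, the elementary symmetric polynomial. The character of $V(\omega_r)$ is the coefficient of $z^r$ in $(1-z^2)\prod_i(1+y_iz+z^2)$. Hence, for $j\equiv r\bmod2$,
\[
[V(\omega_r):L(\omega_j)]\equiv\binom{n+1-j}{(r-j)/2}\pmod 2 .
\]
These Weyl modules are multiplicity free, and this is the known rule for their composition factors \cite[\S3.1]{Ko}.
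\end{example}

\begin{example}
For $\Sp_{10}$ one finds $\ch V(\omega_1+\omega_3)\equiv s_{(2,1,1)}(y)+s_{(2)}(y)+1$. So the composition factors of odd multiplicity have highest weights $\omega_1+\omega_3$, $\omega_4$, $2\omega_1$, $\omega_2$ and $0$.
\end{example}

\section{Quadratic forms on irreducible modules}\label{quad.sec}

\subsection{A criterion} A module is \emph{orthogonal} if it has a nonzero invariant quadratic form.

\begin{prop}\label{crit}
Let $G$ be simple and simply connected, let $\la\ne0$ be self-dual, and let $\psi(g)=\tr(g\mid L(\la))\in k$. Then $L(\la)$ is orthogonal if and only if the following holds: whenever distinct large involutions $t_1,\dots,t_r$ and scalars $a_1,\dots,a_r$ satisfy $\sum_ia_i\psi(st_i)=0$ for every large involution $s$, one has $\sum_{i<j}a_ia_j\psi(t_it_j)=0$.
\end{prop}

\begin{proof}
Let $K$ be the vector space with the large involutions as a basis. The map $t\mapsto\xi_t$ extends to a $G$-equivariant surjection $\pi\colon K\to L(\la)^*\cong L(\la)$. The formula
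\[
q\Bigl(\sum_i c_it_i\Bigr)=\sum_{i<j}c_ic_j\,b^*(\xi_{t_i},\xi_{t_j})
\]
defines an invariant quadratic form on $K$ whose polar form is the pullback of $b^*$. If $q$ vanishes on $\ker\pi$, then it descends and $L(\la)$ is orthogonal.

Conversely, a nonzero invariant quadratic form on $L(\la)^*$ can be scaled to have polar form $b^*$. It vanishes on each $\xi_t$, which is an eigenvector of nonzero weight for a cocharacter. So it pulls back to $q$, and $q$ vanishes on $\ker\pi$. Now put $a_i=c_i^2$ and use Lemma \ref{trace}.
\end{proof}

\subsection{Periodicity} We recall \cite[Theorem 9.5]{GN} for $\Sp_{2n}$. If $\la\ne0,\omega_1$, then $V(\la)$ has a nonzero invariant quadratic form, unique up to a scalar. The radical of its polar form is $\rad V(\la)$, and $L(\la)$ is orthogonal exactly when the quadratic form vanishes on $\rad V(\la)$.

\begin{theorem}\label{period}
Let $\la$ be a partition of $d\ge2$, and let $m$ be a power of $2$ with $m>d/2$. If $m=d$, assume that $\la$ has a column of odd length. Then, for every $n\ge d$, the module $L(\la)$ is orthogonal for $\Sp_{2n}$ if and only if it is orthogonal for $\Sp_{2(n+m)}$.
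\end{theorem}

The hypothesis for $m=d$ cannot be omitted. By \cite[Proposition 3.1]{Ko}, $L(\omega_m)$ fails to be orthogonal exactly when the residue of $n+1$ modulo $2m$ is at least $3m/2$.

The proof uses a functor of the kind studied for symmetric groups in \cite{HKP}; see also \cite{Ha}. Let $G=\Sp(N)$ with $\dim N=2n$. Let $E$ be an elementary abelian group of order $m$, let $U=kE$, and put
\[
N'=N\perp(U\oplus U^*),\qquad G'=\Sp(N').
\]
Let $S\subset\GL(U)\subset G'$ be the group of scalars on $U$. Choose a basis $(g_i)$ of $E$ and scalars $c_i$ that are linearly independent over $\FF_2$, and put $z=\sum_ic_i(1+g_i)\in kE$. Then $z^2=0$. For a proper subgroup $E'$ of $E$, the image of $z$ in $k[E/E']$ is not in the square of the radical, so $k[E/E']$ is free over $k[z]/(z^2)$. Thus $\ker z=\im z$ on the permutation module of any $E$-set without fixed points.

For a $G'$-module $M$, define the $G$-module
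\[
\Psi(M)=\ker(z\mid M^S)/zM^S .
\]
Let $\cC$ and $\cC'$ be the categories of modules for $G$ and $G'$ whose composition factors $L(\mu)$ all have $|\mu|\le d$. Primes denote modules for $G'$.

\begin{lemma}\label{exact}
Let $n\ge d$ and $m>d/2$. Then $\Psi$ is exact on $\cC'$. For $|\mu|\le d$ it sends $V'(\mu)$ to $V(\mu)$ and $L'(\mu)$ to $L(\mu)$.
\end{lemma}

\begin{proof}
The modules $\Lambda^aN=\bigotimes_i\Lambda^{a_i}N$ are tilting \cite[4.9]{AJ}, \cite[II.4.21]{Ja}. Sums of summands of those with $|a|\le d$ make up the category $\cT$ of tilting modules in $\cC$, and similarly for $\cT'$. The group $E$ permutes the monomial basis of $(\Lambda^aN')^S$. A fixed monomial outside $\Lambda^aN$ would contain at least $m$ vectors from $U$ and as many from $U^*$, which is impossible. Hence $\Psi(\Lambda^aN')=\Lambda^aN$.

Regard homomorphisms as invariant pairings $\Lambda^aN'\times\Lambda^cN'\to k$. Then $\Psi$ restricts pairings to $N$. This is injective, because two monomials of opposite weights involve at most $d\le n$ hyperbolic planes, and the Weyl group moves these into $N$. Over $\mathbb{C}$ the same restriction map is also surjective, by the first fundamental theorem of invariant theory. The dimensions of these Hom spaces depend only on characters. So $\Psi\colon\cT'\to\cT$ is an equivalence. Since $D^b(\cC)\simeq K^b(\cT)$ \cite[1.5]{BBM}, it extends to an equivalence $\Theta\colon D^b(\cC')\to D^b(\cC)$.

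Order partitions by size and then lexicographically. If $a$ lists the column lengths of $\mu$, then $\Lambda^aN$ is the sum of $T(\mu)$ and earlier tilting modules. By induction, $\Theta T'(\mu)\cong T(\mu)$. The object $V(\mu)$ is determined by two properties. It has no nonzero maps to the triangulated subcategory generated by the earlier tilting modules, and it has a map to $T(\mu)$ whose cone lies in that subcategory. So $\Theta$ preserves Weyl modules and, dually, induced modules. A complex $X$ lies in $\cC$ exactly when
\[
\Hom(V(\mu),X[i])=\Hom(X,H^0(\mu)[i])=0\quad\text{for all $\mu$ and all $i<0$}.
\]
Hence $\Theta$ restricts to an equivalence $\cC'\to\cC$, which sends $L'(\mu)$ to $L(\mu)$.

Represent $M\in\cC'$ by a bounded complex $X^\bullet$ in $\cT'$. Form the double complex whose $i$th column is the doubly infinite complex with terms $(X^i)^S$ and differential $z$. Both of its spectral sequences degenerate, and they give $\Psi(M)\cong H^0(\Psi X^\bullet)=\Theta(M)$. So $\dim\Psi$ is additive on short exact sequences. The connecting maps in the long exact sequence for $\Psi$ must therefore vanish.
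\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Let $q'$ be the invariant quadratic form on $V'(\la)$, with polar form $b$. We regard $Y=(L'(\la)^*)^G$ as a space of functionals on $V'(\la)$. It is an $E$-module containing $\xi_t$ for all $t\in E$. We claim that
\begin{equation}\label{bdry}
\xi_t\in zY\qquad\text{for all }t\in E.
\end{equation}

As $\xi_1=0$, let $t\ne1$. For each coset $c\in E/\langle t\rangle$, let $X_c$ be the endomorphism of $N'$ that acts as $1+t$ on the four basis vectors of $U\oplus U^*$ indexed by $c$, and as zero on the other basis vectors. For $a\in k^{E/\langle t\rangle}$, the element $t(a)=1+\sum_ca_cX_c$ lies in $G'$, has square $1$ and commutes with $G$. Writing $(\ ,\ )$ for the form on $N'$, each form $(X_cu,w)$ is alternating, since it is symmetric and vanishes on $U\times U$ and on $U^*\times U^*$.

Let $l_1,l_2,\dots$ be the column lengths of $\la$. Up to a scalar, $b$ is pulled back from $\bigotimes_j\Lambda^{l_j}N'$. So for $v$ in the $G'$-orbit of $v^+$ there are pairwise orthogonal vectors $u_1,u_2,\dots$ in $N'$ with
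\[
b(t(a)v,v)=\prod_j\det\bigl((t(a)u_r,u_s)\bigr)_{1\le r,s\le l_j}.
\]
These matrices are alternating, and their entries are linear forms in $a$. Such vectors $v$ span $V'(\la)$. So if some $l_j$ is odd, then $\xi_t=0$. Otherwise $\xi_{t(a)}(v)$ is a product of Pfaffians, and
\[
\xi_{t(a)}=\sum_{|e|=d/2}a^e\,\zeta_e\qquad\text{with }\zeta_e\in Y .
\]
The group $E$ permutes the $\zeta_e$ as it permutes the monomials $a^e$. It is transitive on the $m/2$ variables, so it fixes a monomial of degree $d/2$ only if $m$ divides $d$. That would mean $m=d$, which is excluded here. Hence the sum of all these monomials lies in the image of $z$, and so does $\xi_t=\sum_e\zeta_e$. This proves \eqref{bdry}.

For $v\in V'(\la)$ we have
\[
q'(zv)=\sum_ic_i^2\,b(g_iv,v)+\sum_{i<j}c_ic_j\,b\bigl((1+g_i)(1+g_j)v,v\bigr).
\]
This is the square of a linear combination of the $\xi_t(v)$ with $t\in E$. By \eqref{bdry}, there is $\eta\in Y$ with $q'(zv)=\eta(zv)^2$ for all $v$. So the $G$-invariant quadratic form $q'+\eta^2$ vanishes on $\im z$. As $z$ is self-adjoint, $\im z$ is orthogonal to $\ker z$. Therefore $q'+\eta^2$ induces an invariant quadratic form $q$ on $\Psi(V'(\la))\cong V(\la)$. It is nonzero: we may choose coordinates so that $\la$ is supported on $N$, and then $v^+$ and $v^-$ are fixed by $\Sp(U\oplus U^*)$ and pair nontrivially.

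On $R'=\rad V'(\la)$ we have $\eta=0$ and $q'=\ell^2$ for a $G'$-map $\ell\colon R'\to k$. By Lemma \ref{exact}, $\Psi(R')=\rad V(\la)$, and the restriction of $q$ to it is $\Psi(\ell)^2$. Since $\Psi$ is exact and $\Psi(k)=k$, we have $\Psi(\ell)=0$ if and only if $\ell=0$. This proves the theorem.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[AJ]{AJ} H.~H. Andersen and J.~C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. \textbf{269} (1984), 487--525.

\bibitem[AST]{AST} H.~H. Andersen, C. Stroppel and D. Tubbenhauer, \emph{Cellular structures using $U_q$-tilting modules}, Pacific J. Math. \textbf{292} (2018), 21--59.

\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004), 547--557.

\bibitem[Co]{Co} M. Costantini, \emph{A classification of unipotent spherical conjugacy classes in bad characteristic}, arXiv:0906.5063.

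\bibitem[Do]{Do} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem[Fo]{Fo} P. Fong, \emph{On decomposition numbers of $J_1$ and $R(q)$}, Symposia Mathematica XIII, Academic Press, 1974, 415--422.

\bibitem[GN]{GN} S. Garibaldi and D.~K. Nakano, \emph{Bilinear and quadratic forms on rational modules of split reductive groups}, Canad. J. Math. \textbf{68} (2016), 395--421.

\bibitem[GM]{GM} R. Gow and J.~C. Murray, \emph{Quadratic principal indecomposable modules and strongly real elements of finite groups}, arXiv:1803.03182.

\bibitem[Ha]{Ha} N. Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.

\bibitem[H+]{HKP} C. Hone, F. Klein, B. Pauwels, A. Sherman, O. Yacobi and V.~L. Zhang, \emph{Semisimplifying categorical Heisenberg actions and periodic equivalences}, arXiv:2509.07377.

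\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ko]{Ko} M. Korhonen, \emph{Invariant forms on irreducible modules of simple algebraic groups}, J. Algebra \textbf{480} (2017), 385--422.

\bibitem[Mu]{Mu} J.~C. Murray, \emph{Symmetric bilinear forms and vertices in characteristic 2}, arXiv:1501.00862.

\bibitem[PS]{PS} A.~A. Premet and I.~D. Suprunenko, \emph{The Weyl modules and the irreducible representations of the symplectic group with the fundamental highest weights}, Comm. Algebra \textbf{11} (1983), 1309--1342.

\bibitem[RW]{RW} S. Riche and G. Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. IH\'ES \textbf{136} (2022), 225--292.

\bibitem[So]{So} P. Sobaje, \emph{On character formulas for simple and tilting modules}, Adv. Math. \textbf{369} (2020), 107172.

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Amer. Math. Soc., 2016.

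\end{thebibliography}
\end{document}
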